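\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{recall}[subsubsection]{Recall}
\numberwithin{equation}{subsubsection}

\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
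\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The characteristic class of a motivic spectrum]{Chow motives and the characteristic class of a motivic spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin and Yang showed that the characteristic class of a constructible motive is determined by additivity and by an intersection-theoretic formula on direct summands of Chow motives, provided that there is a Chow weight structure. The stable motivic homotopy category has no such structure. We prove that the same characterization nevertheless holds for all constructible motivic spectra over any separated scheme of finite type over a perfect field, with the exponential characteristic inverted. The reason is that direct summands of Chow motives generate these spectra as a triangulated category, without passing to further summands. The base may be singular, and no resolution of singularities is assumed in positive characteristic. An example shows that the characterization fails for general motivic categories.
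\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The characteristic class}

\subsubsection{}
Let $X$ be a separated scheme of finite type over a perfect field $k$, with dualizing object $\cK_X$. Using K\"unneth formulas, Jin and Yang \cite{JY} attach to every constructible object $M$ of a motivic triangulated category $\mathbf{T}(X)$ a \emph{characteristic class}
\[
C_X(M)\in H_0(X/k)=\Hom(\one_X,\cK_X),
\]
modelled on the \'etale construction of \cite[III]{SGA5} and \cite{AS}. For $cdh$-motives this class is a zero-cycle. For motivic spectra it carries quadratic information: over $X=\Spec(k)$ it is the Euler characteristic with values in the Grothendieck-Witt ring.

\subsubsection{}
They prove that $C_X$ is additive along distinguished triangles, and they compute it on direct summands of Chow motives by a refined Gysin map. This determines $C_X$ on the triangulated subcategory generated by these summands \cite[Theorem 5.2.6]{JY}. Every constructible object is a summand of an object of this subcategory, but the value of an additive invariant on an object does not determine its values on the summands. To reach all constructible objects, Jin and Yang assume that $\Hom(G,G'[i])=0$ for all Chow motives $G,G'$ and all $i>0$, and use the resulting Chow weight structure.

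\subsubsection{}
This assumption holds for $cdh$-motives and for $\mathbf{KGL}$-modules. It fails in the universal case, the stable motivic homotopy category $\SH$. For instance, as long as $2$ is not inverted, the Hopf map is a non-zero morphism $\one(1)[2]\to\one[1]$; see \cite{Bon2} and \cite[Introduction]{HP}.

\subsection{A characterization for motivic spectra}

\subsubsection{}
Our main result removes the assumption for $\SH$. We always invert the exponential characteristic $p$ of $k$, as in \cite[Theorem 1.5.2]{JY}, and we write $M\{n\}=M(n)[2n]$. A \emph{Chow motive} over $X$ is an object $f_*\one_Y\{n\}$ of $\SH(X)$, where $f:Y\to X$ is projective and $Y$ is smooth over $k$. A \emph{Chow summand} is a direct summand of a Chow motive.

\begin{theorem}[see Theorems~\ref{th:gen} and~\ref{th:char}]\label{th:intro}
Let $X$ be a separated scheme of finite type over a perfect field $k$. The smallest strictly full triangulated subcategory of $\SH(X)$ containing the Chow summands is the category $\SH_c(X)$ of all constructible spectra. Consequently, $M\mapsto C_X(M)$ is the only map $\SH_c(X)\to H_0(X/k)$ such that:
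\begin{enumerate}
\item $C_X(M)=C_X(L)+C_X(N)$ for every distinguished triangle $L\to M\to N\to L[1]$;
\item if $M$ is the image of an idempotent $u$ of a Chow motive $f_*\one_Y\{n\}$, then
\[
C_X(M)=\langle-1\rangle^n\cdot f_*\Delta^!u'.
\]
\end{enumerate}
Here $u'\in H_0(Y\times_XY/k,p_1^*T_Y)$ is the bivariant class corresponding to $u$, and $\Delta^!$ is the refined Gysin map of the diagonal $Y\to Y\times_kY$.
\end{theorem}

\subsubsection{}
One might hope to remove the assumption for every motivic category $\mathbf{T}$. This is impossible, by Example~\ref{ex:T}. We do not determine exactly which $\mathbf{T}$ satisfy the characterization, and we prove nothing without inverting $p$.

\subsection{Pure spectra and Chow summands}

\subsubsection{}
Modules over algebraic cobordism do have a Chow weight structure. We call a constructible spectrum $M$ \emph{pure} if $\MGL\otimes M$ has weight zero. Over a field, this way of studying $\SH$ is due to Bachmann-Kong-Wang-Xu \cite{BKWX} and Haine-Pstr\k{a}gowski \cite{HP}. Their basic objects are obtained from Thom spectra on smooth proper varieties by taking extensions and summands. In Section~\ref{sec:weights} we use their methods to show that pure spectra generate $\SH_c(X)$ as a triangulated category. Property (2), however, says nothing about a summand of an extension of Chow motives. We therefore need the following criterion.

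\begin{theorem}[see Theorem~\ref{th:pure}]\label{th:intropure}
Let $\pi:X'\to X$ be a proper morphism with $X'$ smooth and quasi-projective over $k$, and let $N\in\SH_c(X')$. Every pure direct summand of $\pi_*N$ is a Chow summand.
\end{theorem}

\subsubsection{}
The proof is geometric. In Section~\ref{sec:models} we realize $N$, up to shift and twist, as a summand of the compactly supported cohomology of the complement of a normal crossing divisor. Alterations are enough for this, because the only singularities we have to resolve are explicit toric ones. In Section~\ref{sec:pure} we use purity to remove first the shift and then the divisor. The obstruction to extending a map across a component of the divisor vanishes in cobordism, and we kill it by a sequence of blow-ups.

\subsection{Singular bases}

\subsubsection{}
Theorem~\ref{th:intropure} implies Theorem~\ref{th:intro} when $X$ is smooth and quasi-projective. Over a singular base, pure spectra need not be Chow summands (Example~\ref{ex:cross}). We show instead that every pure spectrum agrees with a Chow summand on a dense open subset of an integral base. In positive characteristic this requires a substitute for the trace of a finite flat morphism, which does not exist in $\SH$. It is constructed in Section~\ref{sec:ext}, and the proof is completed in Section~\ref{sec:cc}.

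\subsubsection*{\bf Notation and Conventions}
\begin{enumerate}
\item The field $k$ is perfect, of exponential characteristic $p$. Schemes are separated and of finite type over $k$, except for spectra of residue fields and henselizations. Unless another base is named, \emph{smooth} and \emph{quasi-projective} refer to $k$. An \emph{snc divisor} is a sum $D_1+\dots+D_c$ of smooth divisors meeting transversally.
\item $\SH(X)$ is the $\bZ[1/p]$-linear stable motivic homotopy $\infty$-category, with its six functors \cite{CD}. The Thom object of $\xi\in K_0(X)$ is $\Th(\xi)$, and $T_g$ is the virtual tangent bundle of $g$.
\item For $f:Z\to X$ and $\xi\in K_0(Z)$ we put
\[
\Gamma(Z,\xi)=f_*\Th(\xi),\qquad \Gamma_c(Z,\xi)=f_!\Th(\xi),\qquad h(Z)=f_!\cK_Z,
\]
and omit $\xi$ when it is zero. The functor $h$ is covariant and dual to $\Gamma$, and $h(Z)=\Gamma_c(Z,T_Z)$ if $Z$ is smooth. We write $\Gamma_k$ when the base is $k$. Objects of $\SH(k)$ are pulled back to other bases without change of notation.
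\item We write $M\prec N$ if $M$ is a direct summand of $N\{n\}$ for some $n\in\bZ$. This relation is transitive.
\end{enumerate}

\section{Weights of motivic spectra}\label{sec:weights}

In this section we collect the results that we use from the literature, define weights, and study maps that vanish in cobordism.

\subsection{Weights}

\begin{recall}\label{recall}
\begin{enumerate}
\item Constructible objects are the compact objects. They are preserved by the six functors and satisfy biduality with respect to $\cK_X$. The Chow motives generate $\SH_c(X)$ as a thick subcategory (\cite[\S2.4]{BD}, \cite[\S3.1]{EK}, \cite[\S2.1]{JY}).
\item Pull-back along a universal homeomorphism is an equivalence \cite[Theorem 2.1.1]{EK}.
\item For a field $\kappa$ over $k$ one has $\End(\one_\kappa)=GW(\kappa)[1/p]$ (Morel; see \cite[10.12]{BH}). The transfer along a finite separable extension is the Scharlau transfer \cite{Hoy}, so it multiplies ranks by the degree. If $p>1$, elements of rank zero are nilpotent, and hence elements of rank one are invertible.
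\item Let $S$ be smooth of dimension $d$. Then $\Hom(\one_S,\one_S\{n\}[i])=0$ for $n+i>d$, by the stable connectivity theorem \cite{Mor}. Also $\Hom(\one_S,\MGL\{n\}[i])=0$ for $i>0$ \cite[Appendix B]{BKWX}.
\item Let $X$ be integral. If $p>1$, there are finitely many projective alterations $X'_a\to X$, with $X'_a$ smooth and quasi-projective, whose degrees generate the unit ideal of $\bZ[1/p]$ \cite[X, Theorem 2.1]{ILO}. If $p=1$, there is one of degree one, by Chow's lemma and Hironaka's theorem.
\end{enumerate}
\end{recall}

\subsubsection{}\label{num:Q}
The spectrum $\MGL$ is a filtered colimit of Thom spectra $Q=q_\#\Th(\mathcal{S}-a)$, where $q:\Gr\to\Spec(k)$ is a Grassmannian and $\mathcal{S}$ is its tautological bundle, of rank $a$. The unit $\one\to Q$ is given by a rational point $e\in\Gr$. The object $Q$ is dualizable, and the dual of the unit is the restriction map
\[
e^*:Q^\vee=\Gamma_k(\Gr,a-\mathcal{S})\to\one.
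\]
In particular the functors $f_*$ and $f^!$, which preserve colimits, commute with $\MGL\otimes-$.

\begin{lemma}\label{lem:neg}
Let $Z$ be an $X$-scheme, $\xi\in K_0(Z)$, and let $G$ be a Chow motive over $X$. Then $\Hom(\Gamma_c(Z,\xi),\MGL\otimes G[i])=0$ for $i>0$.
\end{lemma}
\begin{proof}
Write $G=\Gamma(Y)\{n\}$ and let $r:Z\times_XY\to Y$ be the projection. By adjunction and base change the group is $\Hom(\Th(\xi),r^!\MGL\{n\}[i])$. Stratify $Z\times_XY$ by smooth connected schemes $S$. By localization, purity and the Thom isomorphism, we are reduced to groups $\Hom(\one_S,\MGL\{n'\}[i])$, which vanish by~\ref{recall}(4).
\end{proof}

\subsubsection{}\label{num:weights}
By Lemma~\ref{lem:neg} and \cite[Theorem 4.3.2, Proposition 5.2.2]{Bon}, compact $\MGL$-modules over $X$ carry a bounded weight structure. Its heart consists of the summands of the modules $\MGL\otimes G$, with $G$ a Chow motive. Our convention is that $[1]$ raises weights by one. The \textbf{weights} of $M\in\SH_c(X)$ are those of $\MGL\otimes M$, and $M$ is \textbf{pure} if $\MGL\otimes M$ lies in the heart.

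By Lemma~\ref{lem:neg}, every $\Gamma_c(Z,\xi)$ has weights $\leq0$. Hence $f^*$ and $f_!$ preserve objects of weights $\leq0$, and by adjunction $f_*$ and $f^!$ preserve objects of weights $\geq0$. We deduce the following facts.
\begin{enumerate}
\item Pure objects are preserved by proper direct images, \'etale inverse images and Thom twists.
\item Let $i$ be a closed immersion with open complement $j$. If $j^*M$ is pure, $i^*M$ has weights $\leq0$ and $i^!M$ has weights $\geq0$, then $M$ is pure.
\end{enumerate}
We call a map $M\to N$ \textbf{$\MGL$-null} if the composite $M\to\MGL\otimes N$ is zero. This is the case when $M$ has weights $\leq a$ and $N$ has weights $\geq a+1$.

\begin{lemma}\label{lem:cover}
If $M\in\SH_c(X)$ has weights $\geq a$, there are a pure object $P$ and a map $P[a]\to M$ whose cone has weights $\geq a+1$. Consequently pure objects generate $\SH_c(X)$ as a triangulated category.
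\end{lemma}
\begin{proof}
We may take $a=0$. A weight decomposition gives a Chow motive $G$ and a map $\gamma:G\to\MGL\otimes M$ such that every map from an object $H$ of the heart to $\MGL\otimes M$ lifts to $\MGL\otimes G$. By compactness $\gamma$ factors through some $Q\otimes M$. This gives a map from the pure object $P=G\otimes Q^\vee$ to $M$, and $\gamma$ lifts to $\MGL\otimes P$. If $C$ is the cone of $P\to M$, the long exact sequence shows that $\Hom_{\MGL}(H[c],\MGL\otimes C)=0$ for all $H$ and all $c\leq0$. Thus $C$ has weights $\geq1$.

If $M$ has weights in $[0,b]$ with $b>0$, then $C$ has weights in $[1,b]$. The last assertion follows by induction on the length of the interval.
\end{proof}

\subsection{Maps that vanish in cobordism}

\subsubsection{}
As in \cite[\S3.2]{HP}, an $\MGL$-null map out of a compact object is killed by some $Q$. We will need to replace Grassmannians by varieties whose $K$-theory is generated by line bundles. A \textbf{tower} is a $k$-scheme obtained from $\Spec(k)$ by repeatedly taking the projective bundle of a vector bundle of rank two.

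\begin{lemma}\label{lem:tower}
\begin{enumerate}
\item Let $\alpha:M\to N$ be $\MGL$-null, with $M$ constructible. There are a tower $F$, a point $e\in F(k)$ and a class $\xi\in K_0(F)$ of rank zero such that the following composite is zero:
\[
M\otimes\Gamma_k(F,\xi)\xrightarrow{1\otimes e^*}M\xrightarrow{\alpha}N.
\]
\item On a tower $F$, every class in $K_0(F)$ is a sum of line bundles minus a trivial bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The composite $M\to Q\otimes N$ is zero for some $Q$. By duality the assertion holds for $(\Gr,e,a-\mathcal{S})$ in place of $(F,e,\xi)$. Choose an open Schubert cell containing $e$. The Bott-Samelson construction \cite{Dem} gives a tower $F$ and a morphism $\rho:F\to\Gr$ which is an isomorphism over this cell. Put $\xi=\rho^*(a-\mathcal{S})+T_\rho$. The counit $\rho_*\rho^!\to id$ gives a map $\Gamma_k(F,\xi)\to\Gamma_k(\Gr,a-\mathcal{S})$ compatible with restriction to $e$.

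(2) The classes in question form a submonoid. The group $K_0(F)$ is generated by line bundles, so it suffices to treat $-[L]$ for a line bundle $L$. Write $F=\bP(E)\to F'$ and $L=\lambda\otimes\cO(n)$ with $\lambda$ defined on $F'$. A suitable symmetric power $E'$ of $E$ or $E^\vee$ has a filtration on $F$ whose graded pieces are line bundles, one of which is $\cO(n)$. So $-[L]$ is a sum of line bundles plus $-[\lambda\otimes E']$. The last class comes from $F'$, and we conclude by induction.
\end{proof}

\section{Geometric models of constructible spectra}\label{sec:models}

In this section we show that every constructible spectrum over a smooth quasi-projective base is, up to shift and twist, a summand of $\Gamma_c(U)$ for a scheme $U$ of the following kind.

\subsection{Good schemes}

\begin{definition}
An $X$-scheme $U$ is \textbf{good} if $U=W\setminus D$, where $W$ is smooth and quasi-projective, $W\to X$ is proper, and $D$ is an snc divisor.
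\end{definition}

\subsubsection{}
The next lemma is a relative version of the quadric models of motivic spheres of Asok-Doran-Fasel \cite{ADF}.

\begin{lemma}\label{lem:double}
Let $s$ be a section of a vector bundle $E$ on a scheme $W$, with zero scheme $i:Z\to W$. Put
\[
V=\{(y,z)\in E^\vee\times\bA^1\mid\langle s,y\rangle=z(z-1)\}.
\]
Then $q:V\to W$ is smooth and $q_\#\one_V\simeq\one_W\oplus i_*\one_Z$.
\end{lemma}
\begin{proof}
Smoothness follows from the Jacobian criterion. For $t=0,1$ let $V_t=V\setminus\{s=0,\ z=t\}$. Over $Z$ the scheme $V_t$ is a vector bundle. Over the open complement $j:U\to W$ it is an affine bundle over $U\times\bA^1$. By base change and localization, $(q|_{V_t})_\#\one\to\one_W$ is an isomorphism. Since $V_0\cap V_1=q^{-1}(U)$, the object $q_\#\one_V$ is the pushout of $\one_W\leftarrow j_!\one_U\to\one_W$.
\end{proof}

\begin{lemma}\label{lem:twist}
\begin{enumerate}
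\item Let $Z$ be a quasi-projective scheme over $k$ with a map to $X$, and let $\xi\in K_0(Z)$. Then $\Gamma_c(Z,\xi)\prec\Gamma_c(E)$ for some vector bundle $E$ on $Z$. If $Z$ is good, $E$ can be chosen good.
\item If $U$ is good, then $\Gamma_c(U)\prec h(U')$ for some good $U'$.
\item Let $D$ be an snc divisor in a smooth quasi-projective scheme $W$ which is proper over $X$. Then $\Gamma(D)\prec\Gamma_c(U)$ for some good $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On a quasi-projective scheme, every class in $K_0$ is a vector bundle minus a trivial bundle. Indeed, for a vector bundle $E_0$ and $m\gg0$ there are exact sequences of vector bundles
\[
0\to E_1\to\cO(-m)^r\to E_0\to0,\qquad 0\to\cO(-m)\to\cO^{r'}\to E_2\to0,
\]
so that $-[E_0]=[E_1]+r[E_2]-rr'$. Write $-\xi=[E]-n$. Then $\Gamma_c(Z,\xi)\simeq\Gamma_c(E)\{n\}$. If $Z=W\setminus D$ is good, first extend $\xi$ to $W$ and choose $E$ on $W$. The compactification $\bP(E\oplus\cO)$ shows that $E|_Z$ is good.

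(2) Write $U=W\setminus D$, and choose a vector bundle $E$ of positive rank on $W$ with $[E]+[T_W]$ trivial. Let $U'$ be the quadric $\langle x,y\rangle=z(z-1)$ in $(E\oplus E^\vee\oplus\cO)|_U$. Lemma~\ref{lem:double}, applied to the tautological section over the total space of $E$, gives $h(U')\simeq h(U)\oplus\Gamma_c(U,E+T_W)$. The second summand is a twist of $\Gamma_c(U)$. The projective quadric $\langle x,y\rangle=z(z-w)$ and its section $w=0$ are smooth over $W$ in every characteristic, so $U'$ is good.

(3) Apply Lemma~\ref{lem:double} to the canonical section of $\cO(D)$. Then $\Gamma(D)$ is a summand of $\Gamma_c(V,T_q)$, and by (1) it suffices to show that $V$ is good. In the blow-up of $W\times\bP^1$ along $D\times\{0,1\}$, the scheme $V$ is the complement of the strict transforms of $D\times\bP^1$ and $W\times\{\infty\}$. Near $z=0$, the chart of this blow-up which is not contained in $V$ is $zw=s_1\cdots s_c$. Here $s_a$ is a local equation of $D_a$, and the boundary is $w=0$.

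Now blow up the strict transforms of $D_1\times\bP^1,\dots,D_c\times\bP^1$ in turn. This does not change $V$. The chart above is replaced by one chart on which $z$ is invertible and, for each $a$, a chart on which
\[
s_a=w's'_a,\qquad w=s_1\cdots s_{a-1}w',\qquad z=s'_as_{a+1}\cdots s_c,
\]
where $w'$, $s'_a$ and the $s_b$ with $b\neq a$ are part of a coordinate system. The same holds near $z=1$. So the resulting scheme is smooth and the boundary is snc.
\end{proof}

\subsection{Diagrams and arrangements}

\subsubsection{}\label{num:arr}
A nowhere dense closed subset $Z=\bigcup_iZ_i$ of a smooth scheme $W$ is an \textbf{arrangement} if, locally on $W$, there are \'etale coordinates in which every non-empty $Z_i$ is a coordinate subspace. In that case there is a projective morphism $\rho:\widetilde W\to W$, invertible over $W\setminus Z$, with $\widetilde W$ smooth and $\rho^{-1}(Z)$ an snc divisor.

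This is the usual wonderful blow-up (cf.\ \cite{Li}). If $r$ is the largest number of the $Z_i$ through a point, the $r$-fold intersections are smooth and disjoint. After blowing them up, the strict transforms and the exceptional divisors are again locally coordinate subspaces, and $r$ has decreased.

\begin{lemma}\label{lem:diagram}
Let $X$ be smooth and let $(Y_i)_{i\in I}$ be a diagram of $X$-schemes, each smooth over $k$, indexed by a finite poset.
\begin{enumerate}
\item If the $Y_i$ are closed in affine spaces over $X$, then $\colim_Ih(Y_i)\simeq h(Z)$, compatibly with the maps to $h(X)$, for an arrangement $Z$ in an affine space over $X$.
\item If the $Y_i$ are closed in projective spaces over $X$, then $\colim_Ih(Y_i)$ is a summand of $h(Z)$ for an arrangement $Z$ in a product of projective spaces over $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose closed subschemes $R_i\subset X\times P_i$ with projections $R_i\to Y_i$. In case (1), $P_i$ is an affine space and $R_i=Y_i$. In case (2), if $Y_i\subset X\times\bP(V_i)$, we take $P_i=\bP(V_i\otimes V_i^\vee)$ and $R_i=Y_i\times\bP(V_i^\vee)$, with the Segre embedding.

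Let $C_i\subset X\times\prod_jP_j$ be the closed subscheme of points $(x,(a_j))$ such that, for all $j\geq i$, the point $(x,a_j)$ lies in $R_j$ and has the same image in $Y_j$ as $(x,a_i)$. Then $C_i$ is the product of $Y_i$ with affine or projective spaces. For $i\leq j$ we have $C_i\subset C_j$, compatibly with $Y_i\to Y_j$.

Let $\Lambda$ be the projective space with coordinates $t_\tau$ indexed by all chains $\tau\subset I$, including the empty one. In case (1) replace it by the affine space $\sum t_\tau\neq0$. For $\sigma\subset I$ let $\Lambda_\sigma$ be the linear subspace where $t_\tau=0$ unless $\tau\supset\sigma$. Put
\[
Z=\bigcup_iZ_i\subset\Lambda\times X\times\prod_jP_j,\qquad Z_i=\Lambda_{\{i\}}\times C_i .
\]
For $\sigma\neq\emptyset$, the intersection $Z_\sigma=\bigcap_{i\in\sigma}Z_i$ is empty unless $\sigma$ is a chain, and then it equals $\Lambda_\sigma\times C_{\min\sigma}$. The $C_i$ along a chain form a flag of smooth subschemes, so $Z$ is an arrangement.

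By descent for closed covers, $h(Z)=\colim_\sigma h(Z_\sigma)$, where $\sigma$ runs over the non-empty chains ordered by reverse inclusion. The functor $\sigma\mapsto\min\sigma$ is cofinal, since the chains in $I_{\geq i}$ form a contractible poset. We obtain a map
\begin{equation}\label{eq:colim}
h(Z)\to\colim_\sigma h(Y_{\min\sigma})\simeq\colim_Ih(Y_i).
\end{equation}
In case (1) it is an isomorphism by homotopy invariance. In case (2) we use Jouanolou's device. Let $Z^\circ\subset Z$ be the open subset where $\sum t_\tau$ and the traces of all the $a_j$ are non-zero. Each $Z^\circ\cap Z_\sigma\to Y_{\min\sigma}$ is an affine bundle. So the composite of $h(Z^\circ)\to h(Z)$ with~\eqref{eq:colim} is an isomorphism.
\end{proof}

\subsubsection{}\label{num:skel}
For a simplicial object $A_\bullet$ of $\SH(X)$, the colimit is filtered by its skeleta, and the $i$-th graded piece is a summand of $A_i[i]$. The $n$-th skeleton is the colimit of the induced diagram on the finite poset of non-empty subsets of $\{0,\dots,n\}$; see \cite[\S1.2.4]{HA}.

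\begin{proposition}\label{prop:model}
Let $X$ be smooth and quasi-projective, and let $M\in\SH_c(X)$. Then $M\prec\Gamma_c(Z)[b]$ for some quasi-projective $X$-scheme $Z$ and some $b\geq0$.
\end{proposition}
\begin{proof}
The object $\cK_X$ is invertible. By compactness, $M\otimes\cK_X^{-1}\prec\Sigma^\infty_+\mathcal{X}$ for some motivic space $\mathcal{X}$ over $X$. Represent $\mathcal{X}$ by a simplicial presheaf whose terms are coproducts of affine schemes smooth over $X$. By compactness again, we may pass to a skeleton and then to finitely many terms of the coproducts. By~\ref{num:skel} we get $M\prec M':=\colim_Ih(Y_i)$ for a diagram as in Lemma~\ref{lem:diagram}(1).

Add to $I$ an isolated element with value $X$. The lemma gives an arrangement $Z'$ in an affine space $W$ over $X$ such that $h(Z')\to h(W)$ has cone $M'[1]$. Take $\widetilde W$ as in~\ref{num:arr}, with structure map $f:\widetilde W\to X$ and snc divisor $D_1+\dots+D_c$. Let $j$ be the open complement of this divisor and $j_a$ that of $D_a$. By localization and purity,
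\begin{equation}\label{eq:tensor}
M'[1]\simeq f_!j_*j^*\cK_{\widetilde W}\simeq f_!\bigl(\cK_{\widetilde W}\otimes j_{1*}\one\otimes\dots\otimes j_{c*}\one\bigr).
\end{equation}

Let $s_a$ be the canonical section of $\cO(D_a)$, and consider the conic bundle
\[
v:V=\{(x,y)\in\bA^1\times\cO(D_a)\mid xy=s_a\}\to\widetilde W
\]
(compare \cite{ADO}). The scheme $V$ is smooth. Its closure in $\bP^1\times\bP(\cO(D_a)\oplus\cO)$ is obtained by adding two disjoint sections, along which the projection is smooth. By purity and proper base change, $v_*\one$ therefore commutes with base change. The section $x=1$ splits off $\one$ from $v_*\one$. Over $D_a$ the scheme $V$ is a union of two line bundles along their zero sections, and away from $D_a$ it is a trivial $\mathbb{G}_m$-bundle. Hence $v_*\one\simeq\one\oplus j_{a!}\one(-1)[-1]$.

By duality, $j_{a*}\one$ is a summand of a shift of $v_!\Th(\xi)$ for some $\xi$. Take the fiber product $Z$ over $\widetilde W$ of these $c$ conic bundles. By~\eqref{eq:tensor} and the K\"unneth formula for $v_!$, we have $M\prec\Gamma_c(Z,\xi')[b]$ for some $\xi'$ and $b$. Lemma~\ref{lem:twist}(1) removes $\xi'$. Finally $b$ can be increased, since $\Gamma_c(Z)$ is a summand of $\Gamma_c(Z\times\mathbb{G}_m)[1]$.
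\end{proof}

\subsection{Good models}

\subsubsection{}
We now use hypercovers as in \cite{Del}. A descent statement close to the next lemma, valid after tensoring with $\MGL$, is proved in \cite{HP}.

\begin{lemma}\label{lem:descent}
Let $X$ be quasi-projective and let $Z$ be projective over $X$. Then $h(Z)$ is a summand of $\colim_Ih(Y_i)$ for a diagram of smooth schemes, projective over $X$, indexed by a finite poset.
\end{lemma}
\begin{proof}
Call a morphism $\pi:Y\to Z$ of projective $X$-schemes a \emph{cover} if every fiber has a zero-cycle of degree a power of $p$ when $p>1$, and a rational point when $p=1$. Covers are stable under composition and base change. By~\ref{recall}(5) and noetherian induction, every $Z$ has a smooth cover.

We claim that $\pi^!$ is conservative for a cover $\pi$. Suppose $\pi^!C=0$. By localization and noetherian induction, it suffices to show that $C$ vanishes on a non-empty open subset. Spread out the points of the given zero-cycle over a generic point. By~\ref{recall}(2), we get an open subset $S$ and finite \'etale maps $q_a:S_a\to S$ with $q_a^*C=0$, whose degrees generate the unit ideal of $\bZ[1/p]$. If $p=1$, one of them is an isomorphism. By~\ref{recall}(3), $\one_S$ is in all cases a summand of $\bigoplus q_{a*}\one$. Hence $C|_S=0$.

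The functor $\pi^!$ commutes with colimits, and the \v{C}ech nerve of $\pi$ splits after base change along $\pi$. So $h$ satisfies \v{C}ech descent for covers. It then satisfies descent for coskeletal hypercovers, by \cite[Lemma 6.5.3.9]{HTT}.

Next, for every $A\in\SH_c(X)$ there is an integer $r$ such that $\Hom(A,h(Y)[i])=0$ for all $i>r$ and all proper $X$-schemes $Y$. It suffices to treat $A=g_\#\one_S\{n\}$, with $g:S\to X$ smooth of relative dimension $m$. Stratify $S\times_XY$ by smooth connected schemes $S'$ on which $T_{S'}$ and $T_g$ are trivial. By localization we are reduced to the groups $\Hom(\one_{S'},\one\{\dim S'-m-n\}[i])$. They vanish for $i>m+n$ by~\ref{recall}(4).

Choose such an $r\geq0$ for $A=h(Z)$, and an $r$-coskeletal hypercover $Y_\bullet\to Z$ with $Y_0,\dots,Y_r$ smooth \cite[\S6.2]{Del}. By~\ref{num:skel}, the identity of $h(Z)=\colim h(Y_\bullet)$ factors through the $r$-th skeleton, which has the required form.
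\end{proof}

\begin{proposition}\label{prop:good}
Let $X$ be smooth and quasi-projective, let $Z$ be a quasi-projective $X$-scheme and let $\xi\in K_0(Z)$. Then $\Gamma_c(Z,\xi)\prec\Gamma_c(U)$ for some good $U$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:twist}(1) we may assume $\xi=0$. Let $\bar Z$ be a projective compactification of $Z$ over $X$, and let $Z_1$ be the union of two copies of $\bar Z$ glued along $\bar Z\setminus Z$. Then $Z_1$ is projective over $X$ and $\Gamma(Z_1)\simeq\Gamma(\bar Z)\oplus\Gamma_c(Z)$. By Lemmas~\ref{lem:descent} and~\ref{lem:diagram}(2) and duality, $\Gamma(Z_1)$ is a summand of $\Gamma(Z_2)$, where $Z_2$ is an arrangement in a smooth scheme $W$ projective over $X$.

Apply~\ref{num:arr} to $Z_2\times\{0\}\subset W\times\bP^1$. We get $\rho:\widetilde W\to W\times\bP^1$ and an snc divisor $D=\rho^{-1}(Z_2\times\{0\})$. Let $i$ be the inclusion of $W\times\{0\}$ and $j$ its open complement. The unit $\one\to j_*\one$ factors through $\rho_*\one$. The map $\one\to i^*j_*\one$ is split injective, because the normal bundle of $i$ is trivial. So $\one\to i^*\rho_*\one$ is split injective. Restricting to $Z_2$ and using proper base change, we see that $\Gamma(Z_2)$ is a summand of $\Gamma(D)$. We conclude by Lemma~\ref{lem:twist}(3).
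\end{proof}

\section{Pure spectra and Chow summands}\label{sec:pure}

In this section we prove Theorem~\ref{th:intropure}.

\subsection{Removing a boundary divisor}

\begin{proposition}\label{prop:degen}
Let $i:D\to W$ be a smooth divisor in a smooth quasi-projective scheme. Let $F$ be a tower, $e\in F(k)$, and let $\xi\in K_0(F)$ have rank zero. There are a projective morphism $g:W'\to W$ with $W'$ smooth, an integer $m$, and a map
\[
\epsilon:g_*g^!\one_W\{-m\}\to\one_W
\]
with the following properties:
\begin{enumerate}
\item $\epsilon$ has a section over $W\setminus D$;
\item $i^*\epsilon$ factors through $e^*:\Gamma_k(F,\xi)\to\one_D$;
\item if $D+D_2+\dots+D_c$ is an snc divisor, so is $g^{-1}(D_2)+\dots+g^{-1}(D_c)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose morphisms $\lambda_a:F\to\bP^{m_a-1}$, for $1\leq a\leq s$, such that the bundles $\lambda_a^*\cO(1)$ generate $\Pic(F)$. We arrange that $\lambda_a(e)=[1:\dots:1]$ and that $m_1=1$.

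Put $W_0=W$ and $E_0=D$. Let $W_a$ be the blow-up of $W_{a-1}\times(\bP^1)^{m_a}$ along $E_{a-1}\times\{0\}$, let $E_a$ be the exceptional divisor, and put $L_a=\cO(E_a)$. Then $E_a$ is the bundle of lines in $L_{a-1}\oplus\cO^{m_a}$ over $E_{a-1}$. It contains $E_{a-1}\times\bP^{m_a-1}$, on which $L_a$ restricts to $\cO(-1)$. The Euler sequence gives
\begin{equation}\label{eq:tangent}
T_{W_a/W_{a-1}}|_{E_a}=(L_{a-1}+m_a)L_a^{-1}+L_a-L_{a-1}-1 .
\end{equation}
The $\lambda_a$ define a $D$-morphism
\[
\varphi:D\times F\to D\times\prod_a\bP^{m_a-1}\subset E_s\subset W_s .
\]
Since $m_1=1$, the bundle $\varphi^*L_1$ is trivial, so $L_0$ cancels from~\eqref{eq:tangent} after pull-back by $\varphi$. Hence $\varphi^*T_{W_s/W}$ comes from $K_0(F)$. By Lemma~\ref{lem:tower}(2), there are line bundles $N_1,\dots,N_t$ on $W_s$, each a product of integer powers of $L_1,\dots,L_s$, such that
\[
\varphi^*(T_{W_s/W}+N_1+\dots+N_t)=\xi+m,\qquad m=m_1+\dots+m_s+t .
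\]
Let $W'$ be the fiber product over $W_s$ of the bundles $\bP(N_b\oplus\cO)$. Embed $W_s$ in $W'$ by the zero sections of the $N_b$, and regard $\varphi$ as a map to $W'$. Then $\varphi^*T_g=\xi+m$. Locally the construction is pulled back along an equation $W\to\bA^1$ of $D$, which proves (3).

Put $\Theta=g^!\one_W\{-m\}=\Th(T_g-m)$. The point $(1,\dots,1)$ in each factor $(\bP^1)^{m_a}$ defines a section $\sigma:W\to W_s\subset W'$. It avoids all the centers of blow-up, so the $\sigma^*L_a$ with $a\geq1$ and $\sigma^*T_g$ are trivial. We define $\epsilon$ as the restriction map $g_*\Theta\to\sigma^*\Theta\simeq\one_W$.

Over $W\setminus D$, the morphism $g$ is a trivial $(\bP^1)^m$-bundle and $\sigma$ is constant. There $\epsilon$ is, up to twist and isomorphism, the $m$-th tensor power of the collapse map $\bP^1_+\to\bP^1/(\bP^1\setminus pt)$. This map has a stable section, which proves (1).

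The sections $\sigma|_D$ and $\varphi|_{D\times e}$ are joined by a chain of $\bA^1$-homotopies over $D$. Indeed, for $a=1,\dots,s$ in turn, move the $a$-th group of coordinates along the strict transform of the line through $0$ and $(1,\dots,1)$, until it reaches $[1:\dots:1]\in E_a$. The later groups of coordinates are still non-zero, so this path lifts to $W_s$. For each such homotopy $H$, the object $H^*\Theta$ comes from $D$, because $K_0(D\times\bA^1)=K_0(D)$. By homotopy invariance, $i^*\epsilon$ agrees with restriction along $\varphi|_{D\times e}$, up to an automorphism of $\one_D$. That restriction factors through $e^*:\Gamma_k(F,\xi)\to\one_D$, since $\varphi^*\Theta\simeq\Th(\xi)$. Automorphisms of $\one_D$ commute with all maps, so (2) follows.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $U$ be a good $X$-scheme and let $M\in\SH_c(X)$ have weights $\geq0$. Every map $\beta:h(U)\to M$ factors through $h(Y)\{n\}$ for some $n$ and some smooth quasi-projective $Y$ which is proper over $X$.
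\end{proposition}
\begin{proof}
Write $U=W\setminus(D_1+\dots+D_c)$. We use induction on $c$, the case $c=0$ being trivial. Put $W^\circ=W\setminus(D_2+\dots+D_c)$, with structure map $f:W^\circ\to X$. Let $i:D_1\to W$ be the inclusion and $j$ its open complement. Consider the exact functor
\[
\Phi:\SH(W)\to\SH(X),\qquad\Phi(N)=f_!(N|_{W^\circ}\otimes\cK_{W^\circ}).
\]
We have $\Phi(j_!\one)=h(U)$, and $\Phi(i_*\one)=\Gamma_c(D_1\cap W^\circ,T_W)$ has weights $\leq0$. So the composite
\[
\alpha:\Phi(i_*\one)[-1]\to\Phi(j_!\one)\xrightarrow{\beta}M
\]
is $\MGL$-null. Choose $(F,e,\xi)$ for $\alpha$ by Lemma~\ref{lem:tower}(1). Apply Proposition~\ref{prop:degen} to $D_1\subset W$, and put $R=g_*g^!\one_W\{-m\}$.

The map $\epsilon:R\to\one_W$ induces a morphism of localization triangles. Hence the restriction of $\beta\circ\Phi(j_!j^*\epsilon)$ to $\Phi(i_*i^*R)[-1]$ is $\alpha\circ\Phi(i_*i^*\epsilon)[-1]$. This is zero by~\ref{prop:degen}(2) and the projection formula. So $\beta\circ\Phi(j_!j^*\epsilon)$ extends to $\Phi(R)$. Since $j^*\epsilon$ has a section, $\beta$ itself factors through
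\[
\Phi(R)=h(g^{-1}W^\circ)\{-m\}.
\]
By~\ref{prop:degen}(3), the scheme $g^{-1}W^\circ$ is good with $c-1$ boundary divisors. The induction hypothesis, applied to $M\{m\}$, finishes the proof.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{th:pure}
Let $\pi:X'\to X$ be proper, with $X'$ smooth and quasi-projective, and let $N\in\SH_c(X')$. Every pure direct summand $M$ of $\pi_*N$ is a Chow summand.
\end{theorem}
\begin{proof}
Apply Propositions~\ref{prop:model} and~\ref{prop:good} over $X'$ and push forward. After twisting $M$, we get a split monomorphism $\iota:M\to\Gamma_c(U)[b]$, with $U=W\setminus D$ a good $X$-scheme and $b\geq0$.

Suppose $b>0$. The composite $M\to\Gamma(W)[b]$ is $\MGL$-null, so it vanishes in $\Gamma(W)\otimes Q[b]$ for some $Q$ as in~\ref{num:Q}. We have $Q=\Gamma_k(\Gr,\zeta)$ with $\zeta=\mathcal{S}-a+T_{\Gr}$. If $\Omega\subset\Gr$ is an open cell containing $e$, the unit $\one\to Q$ is extension by zero from $\Omega$. Thus the composite
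\[
M\xrightarrow{\iota}\Gamma_c(U)[b]\simeq\Gamma_c(U\times\Omega,\zeta)[b]\to\Gamma(W\times\Gr,\zeta)[b]
\]
is zero. So $\iota$ lifts to $\Gamma(Z,\zeta)[b-1]$, where $Z$ is the closed complement of $U\times\Omega$ in $W\times\Gr$. The lift is again a split monomorphism. Proposition~\ref{prop:good}, applied over the base $W$, gives $M\prec\Gamma_c(U_1)[b-1]$ with $U_1$ good. By induction we may assume $b=0$.

By Lemma~\ref{lem:twist}(2), a twist of $M$ is now a retract of $h(U')$ with $U'$ good. Applying Proposition~\ref{prop:factor} to the retraction, we get $M\prec h(Y)$, with $Y$ smooth, quasi-projective and proper over $X$.

Finally, the object $\Gamma(Y)$ itself satisfies the hypotheses of the theorem. By what we have proved, $\Gamma(Y)\prec h(Y')$ for another such scheme $Y'$. Duality gives $h(Y)\prec\Gamma(Y')$, and therefore $M\prec\Gamma(Y')$.
\end{proof}

\begin{corollary}
Over a smooth quasi-projective base, the Chow summands are exactly the pure spectra. In particular they are closed under extensions, Thom twists and duality.
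\end{corollary}
\begin{proof}
Take $\pi=id$. For duality, note that the dual $h(Y)$ of $\Gamma(Y)$ is pure.
\end{proof}

\section{Extension of pure spectra}\label{sec:ext}

In this section we extend a pure spectrum from an open subset to a singular scheme, in such a way that it remains a summand of a direct image from a given finite flat cover.

\subsection{Nilpotent operators}

\subsubsection{}
Let $A$ and $N$ be constructible. An \textbf{operator} is a map $\nu:A\otimes N\to N$ in the homotopy category. It is \textbf{nilpotent} if some iterate $\nu^{(n)}:A^{\otimes n}\otimes N\to N$ is zero. If $N\to N'$ commutes with given operators, then by axiom (TR3) its cone and its fiber carry operators compatible with the distinguished triangle.

If $q:S'\to S$ is finite \'etale, then $q_*=q_\#$, so a map $q_*\one\to\one$ is the same as an endomorphism of $\one_{S'}$. It thus has a \textbf{rank} at each point of $S'$.

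\begin{lemma}\label{lem:nil}
\begin{enumerate}
\item In a distinguished triangle with compatible operators, if two of the operators are nilpotent, so is the third.
\item An operator whose pull-back to every point is nilpotent is nilpotent.
\item Let the base be a field of positive characteristic, and let $A=q_*\one$ with $q$ finite \'etale. If $\nu$ is nilpotent and $\delta:A\to\one$ has rank zero everywhere, then $\nu+\delta\otimes1$ is nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the $n$-th iterates vanish on two terms, the $2n$-th iterate vanishes on the third, since it factors through two consecutive maps of the triangle tensored with $A^{\otimes n}$.

(2) By continuity the operator is nilpotent on a non-empty open subset. Use (1), the localization triangle and noetherian induction.

(3) Each component of $\delta^{\otimes n}$ is a product of $n$ conjugates of components of $\delta$, taken in the Grothendieck-Witt ring of a subfield of a fixed finite Galois extension. These conjugates are finite in number and nilpotent by~\ref{recall}(3), so $\delta^{\otimes n}=0$ for $n\gg0$. Up to permutations of the factors, the $n$-th iterate of $\nu+\delta\otimes1$ is a sum of maps $\delta^{\otimes l}\otimes\nu^{(n-l)}$.
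\end{proof}

\begin{lemma}\label{lem:trunc}
Let $A$ be a summand of $q_*\one$, with $q$ a finite \'etale morphism to a scheme $Z$. Let $L\in\SH_c(Z)$ carry a nilpotent operator $\nu:A\otimes L\to L$. There is a map $E\to L$ of objects with nilpotent operators such that $E$ has weights $\leq0$ and the fiber of $E\to L$ has weights $\geq0$.
\end{lemma}
\begin{proof}
Suppose that $L$ has weights $\geq a$, with $a\leq0$, and that $\nu^{(n)}=0$. Choose $P[a]\to L$ by Lemma~\ref{lem:cover}. The object $P'=\bigoplus_{l<n}A^{\otimes l}\otimes P$ is pure by~\ref{num:weights}(1). Give it the operator which moves each summand to the next and kills the last one. The iterates of $\nu$ define a map $P'[a]\to L$ commuting with the operators. Its cone has weights $\geq a+1$, and it carries a nilpotent operator by Lemma~\ref{lem:nil}(1).

Repeating this step, we get a map $L\to L'$ of objects with nilpotent operators, where $L'$ has weights $\geq1$. Its fiber $E$ is an iterated extension of objects $P'[a]$ with $a\leq0$. So $E$ has the required properties.
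\end{proof}

\subsection{Unipotent retractions}

\subsubsection{}\label{num:flat}
Let $X$ be integral, and let $\pi:Y=\coprod_aY_a\to X$ be finite flat, with $Y_a$ of degree $d_a$. Fix $c_a\in\bZ[1/p]$ with $\sum c_ad_a=1$. If $p=1$ we assume that $\pi$ is the identity. Put $A=\pi_*\one_Y$.

For $x\in X$, let $q_x:Y_x^{et}\to x$ be the spectrum of the largest \'etale subalgebra of $\cO(Y_x)$. The map $Y_x\to Y_x^{et}$ is a finite flat universal homeomorphism, so $A_x\simeq q_{x*}\one$. Let $m_y$ be its degree at $y\in Y_x^{et}$. We define
\[
\tau_x:A_x\to\one
\]
to be multiplication by $c_am_y$ at each point $y$ coming from $Y_a$. The composite $\one\to A_x\to\one$ has rank one.

Every integral closed subscheme of $X$ has a dense open subset $Z$ over which $Y_Z\to Z$ factors as a finite flat universal homeomorphism followed by a finite \'etale map. We call such a $Z$ a \textbf{stratum}. The same formula defines $\tau_Z:A_Z\to\one_Z$, with pull-back $\tau_x$ at each $x\in Z$. The composite $\one_Z\to A_Z\to\one_Z$ is invertible, as it is so at every point. Dividing $\tau_Z$ by it, we get a retraction $\tau'_Z$ of the unit, with the same ranks as $\tau_Z$.

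\begin{definition}
Let $M$ be constructible on a locally closed subscheme of $X$. A retraction $\mu:A\otimes M\to M$ of the unit is \textbf{unipotent} if the operator $\mu_x-\tau_x\otimes1$ is nilpotent at every point $x$.
\end{definition}

By Lemma~\ref{lem:nil}(3), the retraction $\tau'_Z\otimes1$ over a stratum is unipotent. If $p=1$ the only retraction is the identity, and all the operators below are zero.

\begin{lemma}\label{lem:unip}
Let $j:V\to X$ be an open immersion, and let $\mu$ be a unipotent retraction on $M\in\SH_c(V)$. The retraction $\tilde\mu:A\otimes j_*M\to j_*M$ obtained by adjunction is unipotent.
\end{lemma}
\begin{proof}
Let $z\in X$ and let $S$ be the henselization of $X$ at $z$. Lift $Y_z^{et}$ to a finite \'etale cover $q:S'\to S$. The map $Y_z\to Y_z^{et}$ lifts to $Y_S\to S'$. This lift is finite flat, of degree $m_y$ over the component containing $y$. It induces $\beta:q_*\one\to A_S$, which is an isomorphism at $z$. Let $\tau:q_*\one\to\one$ be given by the numbers $c_am_y$, and consider the operator
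\[
\nu=\tilde\mu\circ(\beta\otimes1)-\tau\otimes1:\ q_*\one\otimes(j_*M)_S\to(j_*M)_S .
\]
Let $x\in V_S$. Both $\tau_x\circ\beta_x$ and $x^*\tau$ have rank $c_am_y$ on the component of $y$, because the degree of $Y_S\to S'$ is constant there. So $\nu_x$ differs from the nilpotent operator $(\mu_x-\tau_x\otimes1)\circ(\beta_x\otimes1)$ by a term $\delta\otimes1$ with $\delta$ of rank zero. By Lemma~\ref{lem:nil}, parts (3) and (2), $\nu$ is nilpotent over $V_S$.

A map to $(j_*M)_S=j_{S*}M_{V_S}$ is determined by its restriction to $V_S$. Hence $\nu$ is nilpotent on $S$. Its pull-back to $z$ is $\tilde\mu_z-\tau_z\otimes1$.
\end{proof}

\begin{proposition}\label{prop:ext}
In the situation of~\ref{num:flat}, let $U\subset X$ be an open stratum. Every pure object of $\SH_c(U)$ extends to a pure object $M'\in\SH_c(X)$ which is a direct summand of $\pi_*\pi^*M'$.
\end{proposition}
\begin{proof}
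The given object has the unipotent retraction $\tau'_U\otimes1$. By noetherian induction, it suffices to show that a pure object $M$ with a unipotent retraction $\mu$ on an open subset $V\neq X$ extends, together with $\mu$, to a larger open subset.

Choose a stratum $Z$ which is open in $X\setminus V$. We work on the open subset $V\cup Z$, with inclusions $j$ of $V$ and $i$ of $Z$. Put $L=i^*j_*M$, and write $A_Z=\one\oplus\bar A$ with $\bar A=\ker\tau'_Z$. The operator $i^*\tilde\mu-\tau'_Z\otimes1$ on $L$ vanishes on the summand $\one\otimes L$, and it is nilpotent by Lemmas~\ref{lem:unip} and~\ref{lem:nil}. So it is a nilpotent operator $\bar A\otimes L\to L$. Take $E\to L$ as in Lemma~\ref{lem:trunc}, with operator $\nu_E$. Then $\mu_E=\nu_E+\tau'_Z\otimes1$ is a unipotent retraction on $E$, compatible with $i^*\tilde\mu$.

Let $M'$ be the fiber of the difference map $j_*M\oplus i_*E\to i_*L$. Then $j^*M'\simeq M$ and $i^*M'\simeq E$, and $i^!M'$ is the fiber of $E\to L$. By~\ref{num:weights}(2), $M'$ is pure.

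By (TR3) there is an operator $\mu':A\otimes M'\to M'$ compatible with $\tilde\mu$ and $\mu_E$. It restricts to $\mu$ on $V$ and to $\mu_E$ on $Z$. Its composite $\phi$ with the unit restricts to the identity on $V$ and on $Z$, so $\phi$ is an automorphism. Then $\phi^{-1}\mu'$ is a retraction with the same restrictions as $\mu'$, and it is therefore unipotent.
\end{proof}

\section{The characteristic class of a motivic spectrum}\label{sec:cc}

In this section we prove Theorem~\ref{th:intro} and show that two natural strengthenings of our results are false.

\subsection{A characterization}

\begin{theorem}\label{th:gen}
For every scheme $X$, the smallest strictly full triangulated subcategory $\mathcal{C}(X)$ of $\SH_c(X)$ containing the Chow summands is $\SH_c(X)$.
\end{theorem}
\begin{proof}
Direct images along closed immersions preserve Chow summands. By noetherian induction, we may assume that $\mathcal{C}(X)$ contains every constructible object supported on a proper closed subset. If $X$ is reducible, every object is an extension of two such objects. So we may assume that $X$ is integral. By Lemma~\ref{lem:cover}, it suffices to show that every pure $M$ lies in $\mathcal{C}(X)$.

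Choose $\pi':X'=\coprod_aX'_a\to X$ as in~\ref{recall}(5). By flattening \cite[I, 5.2.2]{RG}, there is a proper birational morphism $\rho:X''\to X$, with $X''$ integral, such that the strict transform $\pi:Y\to X''$ of $X'$ is finite flat. If $p=1$ we take $X''=Y=X'$. We are then in the situation of~\ref{num:flat}.

Let $U$ be an open stratum of $X''$ which is the preimage of an open subset of $X$ over which $\rho$ is an isomorphism. Extend $M|_U$ to $M'$ on $X''$ by Proposition~\ref{prop:ext}, and put $G=\rho_*M'$. This object is pure. It is a summand of $\rho_*\pi_*\pi^*M'$, which is the direct image under $\pi'$ of a constructible object, because $Y\to X$ factors through $X'$. By Theorem~\ref{th:pure}, $G$ is a Chow summand.

Let $j:U\to X$ be the inclusion and $i$ its closed complement. Since $j^*G\simeq j^*M$, there are distinguished triangles
\[
j_!j^*M\to G\to i_*i^*G\xrightarrow{+1},\qquad j_!j^*M\to M\to i_*i^*M\xrightarrow{+1}.
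\]
The first shows that $j_!j^*M\in\mathcal{C}(X)$, and the second that $M\in\mathcal{C}(X)$.
\end{proof}

\begin{theorem}\label{th:char}
For every scheme $X$, a map from the objects of $\SH_c(X)$ to an abelian group which is additive along distinguished triangles is determined by its values on Chow summands. In particular, $C_X$ is the only map $\SH_c(X)\to H_0(X/k)$ with properties \textup{(1)} and \textup{(2)} of Theorem~\ref{th:intro}.
\end{theorem}
\begin{proof}
The objects on which two additive maps agree form a strictly full triangulated subcategory, so the first assertion follows from Theorem~\ref{th:gen}. That $C_X$ has properties (1) and (2) is proved in \cite[\S5.1 and Theorem 5.2.6]{JY}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The target group is arbitrary, so the theorem also characterizes the image of $C_X$ in the Chow-Witt group $\widetilde{CH}_0(X)[1/p]$.
\item Theorem~\ref{th:gen} holds over an imperfect field if, as in \cite{JY}, the scheme $Y$ in a Chow motive is allowed to be smooth over a finite purely inseparable extension of $k$. This follows from~\ref{recall}(2) by passing to the perfect closure.
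\end{enumerate}
\end{remark}

\subsection{Counterexamples}

\begin{example}\label{ex:T}
The characterization fails for general motivic categories. Take $k=\mathbb{C}$, let $C$ be a smooth plane cubic, and let $S$ be its affine cone with the vertex removed. Since $S$ is quasi-affine, $D_{qc}(S)$ is the category of modules over $R=R\Gamma(S,\cO_S)$. Let $\mathbf{T}(X)$ be the category of $R$-modules in $\SH(X)$. This is a motivic category with a premotivic adjunction from $\SH$, so it has a characteristic class.

Betti realization gives an essentially surjective exact functor $B$ from $\mathbf{T}_c(k)$ to perfect complexes on $S$. It sends Chow motives to finite sums of shifts of $\cO_S$. If $M$ is a Chow summand, the cohomology sheaves of $B(M)$ are therefore images of idempotent matrices over $\cO(S)$. This ring is a normal positively graded $\mathbb{C}$-algebra, so its Picard group is trivial. Hence the surjective additive map
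\[
\det\circ B:\mathbf{T}_c(k)\to\Pic(S)=\Pic(C)/\bZ\cdot\cO(1)
\]
vanishes on Chow summands. The group $\Pic(S)$ is not torsion, and $H_0(k/k)$ is a non-zero $\mathbb{Q}$-vector space. So there is a non-zero homomorphism $\lambda:\Pic(S)\to H_0(k/k)$. Then $C_k+\lambda\circ\det\circ B$ is a second map with properties (1) and (2).
\end{example}

\begin{example}\label{ex:cross}
Over a singular base, a pure spectrum need not be a Chow summand. Take $k=\mathbb{R}$ and $X=\{xy=0\}\subset\bA^2$. Let $M$ be the minus part, in Morel's decomposition, of the Moore spectrum $\one_X/3$. The Hopf map is invertible on $M$, so $\MGL\otimes M=0$ and $M$ is pure.

If $Y$ is smooth, each of its components maps into one of the two lines of $X$. So if $M$ were a Chow summand, its identity would be a sum of two endomorphisms, each vanishing on a punctured line. The real realization of $M$ \cite{Bac} has as zeroth homotopy sheaf the constant sheaf $\bZ/3$ on the connected space $X(\mathbb{R})$. Both endomorphisms would act on it by zero, which is a contradiction.
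\end{example}

\end{document}
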